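# Exact upper bounds on the critical temperature and error of the ladder approximation in a two-band Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the enhancement of the critical temperature in a three-dimensional two-band Fermi gas with contact interactions, keeping pairing fluctuations to all orders. For arbitrary intraband and pair-exchange couplings, and any band offset for which both bands are occupied, we prove $T_c\le C\,T_F$. Here $T_F$ is the Fermi temperature of the total density and $C$ is a universal constant. At strong coupling we obtain a bound that tends to $0.218\,T_F$, the plateau found in the Nozières–Schmitt-Rink (NSR) approximation. Both results follow from a two-sided estimate of the difference between the exact pair vertex and its ladder approximation. They also hold for the single-band BCS-BEC crossover.

*Introduction* – In the crossover from Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation (BEC), the binding energy of a pair grows without limit, while the critical temperature $T_c$ is believed to saturate at a fraction of the Fermi temperature [1–3]. Systems with several bands offer extra parameters with which to raise $T_c$. They are also the natural setting for materials such as FeSe, where gaps and Fermi energies are comparable [4].

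Tajima, Yerin, Perali, and Pieri [5] solved the NSR equations numerically for a shallow band coupled by pair exchange [6,7] to a deep, weakly interacting one. They found that $T_c$ rises far above its single-band value and approaches the condensation temperature of an ideal gas of dimers formed from the particles of both bands. A $T$-matrix calculation supports the enhancement [8], and a screening of fluctuations by the deep band has been proposed [9]. These treatments have no error bounds, so they leave open how large the enhancement can be.

Few exact results bear on this question. Hazra, Verma, and Randeria [10] obtained $T_c\le T_F/8$ for a parabolic band in two dimensions and left three dimensions open. No model-independent bound exists, since there are Hamiltonians with arbitrarily large $T_c/T_F$ [11]. For repulsive bosons, upper bounds on $T_c$ were proved by Seiringer and Ueltschi [12] and refined in Ref. [13], using a positive path integral that fermions lack. For attractive fermions, Goto [14] recently proved stability of the single-band zero-range gas. Rayudu, Misawa, Zhao, and Takahashi [15] proved a Lee-Yang theorem, which excludes transitions at nonzero pairing field. Neither result locates the transition at zero field.

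In this paper we bound the error of the ladder vertex used in NSR theory in terms of the exact pressure. We deduce that $T_c/T_F$ is bounded uniformly in all couplings, and that the plateau of Ref. [5] is an exact asymptotic ceiling. To our knowledge these results are new even for one band. They are upper bounds on $T_c$: we do not prove that a superfluid phase exists.

*Model* – We take the Hamiltonian of Ref. [5] in its zero-range limit. With $\hbar=k_B=2m=1$,

$$
H=\sum_{\mathbf k\sigma i}(\epsilon_{\mathbf k}+E_i)\,c^\dagger_{\mathbf k\sigma i}c_{\mathbf k\sigma i}-\sum_{ij}g_{ij}\int_{\mathbf r}b_i^\dagger b_j , \tag{1}
$$

where $b_i=\psi_{i\downarrow}\psi_{i\uparrow}$, $E_1=0$, and $E_2=E_g$. We regularize on a periodic cubic lattice of spacing $\ell$ and volume $V$. Thus $\epsilon_{\mathbf k}=2\ell^{-2}\sum_\nu(1-\cos k_\nu\ell)$, $\int_{\mathbf r}=\ell^3\sum_{\mathbf r}$, and $\int_{\mathbf k}=V^{-1}\sum_{\mathbf k}$. We also use the smeared fields

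$$
\psi_{i\sigma}[h](\mathbf r)=V^{-1/2}\sum_{\mathbf k}h(\mathbf k)e^{i\mathbf k\cdot\mathbf r}c_{\mathbf k\sigma i},
$$

whose operator norm is $\|h\|=(\int_{\mathbf k}|h|^2)^{1/2}$. The ordinary field is $\psi_{i\sigma}=\psi_{i\sigma}[1]$.

The couplings are fixed by a real symmetric matrix $\alpha$ of inverse scattering lengths:

$$
g^{-1}=\Lambda-\frac{\alpha}{8\pi},\qquad \Lambda=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\mathbf k}} . \tag{2}
$$

A phase rotation of band 2 makes $\alpha_{12}\ge0$. For small $\ell$, the matrix $g$ is then positive definite, with $g_{ii}\ge g_{12}\ge0$. The total density $n=k_F^3/3\pi^2$ defines $T_F=k_F^2$. In the notation of Ref. [5], $\alpha_{ii}=1/a_{ii}$ and $\alpha_{12}=3\tilde U_{12}k_F/2\pi$. We allow any $\alpha$ and any $0\le E_g\le T_F$, which covers all configurations in which the ideal gas occupies both bands.

We send $V\to\infty$ and then $\ell\to0$. Terms that vanish in these limits are omitted, and inequalities hold for every limit point. For example,

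$$
\int_{\mathbf k}\frac1{2(\epsilon_{\mathbf k}+\rho^2)}=\Lambda-\frac{\rho}{8\pi}. \tag{3}
$$

The letters $C,c$ denote positive constants that are independent of all parameters and may change from line to line.

The overall coupling strength is measured by the smallest $\kappa\ge0$ such that, as matrices,

$$
{\rm diag}(\kappa_1,\kappa_2)\ge\alpha,\qquad \kappa_i=\sqrt{\kappa^2+E_i}. \tag{4}
$$

If $\kappa>0$, the lowest two-body state has energy $-2\kappa^2$. The BEC regime is $\kappa\gg k_F$.

*Formalism and results* – Let $K=H-\mu N$ and $\beta=1/T$. The free part of $K$ is $K_0$, with energies $\xi_{\mathbf ki}=\epsilon_{\mathbf k}+E_i-\mu$. Let $P$ and $P_0$ be the exact and ideal pressures at the same $\mu$ and $T$. Since the interaction is attractive, $\delta P=P-P_0$ satisfies $0\le\delta P\le P$.

With $b=b_1+b_2$ and $B=\int_{\mathbf r}b$, the exact pair susceptibility and static vertex are

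$$
\chi=\frac1V\int_0^\beta d\tau\,\langle B(\tau)B^\dagger\rangle,\qquad \Gamma=\chi/\Lambda^2 .
$$

The exact Thouless criterion is $1/\Gamma=0$. We call the gas normal if $1/\Gamma>0$, and define $T_c$ as the lowest temperature above which it is always normal at density $n$. A normal state has no off-diagonal long-range order in $b$. Indeed, the spectral representation gives $\langle B^\dagger B\rangle\le 2TV\chi+\frac\beta6\langle[B,[K,B^\dagger]]\rangle=O(V)$.

The ladder approximation to $\Gamma$ is

$$
\Gamma_L=\sum_{ij}(\Theta^{-1})_{ij},\qquad \Theta=g^{-1}-\Pi ,
$$

where $\Pi$ is the diagonal matrix of bubbles $\Pi_i$. In terms of fermionic Matsubara frequencies $\omega$, we define

$$
\Pi_i=T\sum_\omega\int_{\mathbf k}\frac1{\omega^2+\xi_{\mathbf ki}^2},\qquad
Q=\max_i\,T\sum_\omega\int_{\mathbf k}\frac1{(\omega^2+\xi_{\mathbf ki}^2)^2}.
$$

We also set $x_0^2=\pi^2T^2+[\max(0,-\mu)]^2$, a lower bound on $\omega^2+\xi_{\mathbf ki}^2$.

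Our first result holds wherever NSR theory predicts a normal state, that is, for positive definite $\Theta$:

$$
\boxed{\;\left|\frac1\Gamma-\frac1{\Gamma_L}\right|\le Qy^2+\frac{\delta P}{y^2}\quad\text{for all }0<y^2\le \frac{x_0^2}{2}.\;} \tag{5}
$$

From it we obtain, for all couplings,

$$
\boxed{\;T_c\le C\,T_F,\;} \tag{6}
$$

and, for $\kappa\ge2k_F$,

$$
\boxed{\;T_c\le T_B\left[1+C\left(\frac{k_F}{\kappa}\ln\frac{\kappa}{k_F}\right)^{1/4}\right].\;} \tag{7}
$$

Here $T_B\simeq0.218\,T_F$ solves $n=n_B(T)$, with $n_B(T)=2\zeta(3/2)(T/2\pi)^{3/2}$. For $\kappa=0$ one may take $C=7$ in Eq. (6).

The derivation has five steps. The first two prove Eq. (5). The next two bound the pressure and the chemical potential at given density, and the last combines them.

**(i) Imaginary pairing field.** On the finite lattice let

$$
Z(x)={\rm Tr}\,e^{-\beta K+i\beta x(B+B^\dagger)},
$$

and let $\langle\cdot\rangle_x$ be the corresponding average. Consider one or two bands, with any couplings $g_{ij}\ge0$. We claim that all zeros of $Z$ are real, and that for real $x$ with $Z(x)\ne0$,

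$$
\langle b_i^\dagger b_j\rangle_x\ge\langle b_i^\dagger\rangle_x\langle b_j\rangle_x . \tag{8}
$$

The first claim is a Lee-Yang theorem of the kind proved in Ref. [15]. The second is a form of the Rayleigh inequality for stable polynomials [16]. We derive both by the method of Lieb and Sokal [17].

Put $a=(\mathbf r,i)$, $d_a=\ell^3b_i(\mathbf r)$, $\tau=\beta/L$, and

$$
F={\rm Tr}\prod_{l=1}^L\Big[e^{-\tau K_0}\prod_a(1+u_{al}d_a^\dagger)\prod_a(1+v_{al}d_a)\Big].
$$

After a particle-hole transformation of the down spins, $F$ is a positive constant times $\det(1+S)$, where

$$
S=\prod_l\begin{pmatrix}e^{-\tau\xi}&0\\0&e^{\tau\xi}\end{pmatrix}\begin{pmatrix}1&u_l\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v_l&1\end{pmatrix}.
$$

Here $\xi$ is the real symmetric one-body matrix of $K_0$, and $u_l,v_l$ are diagonal.

Suppose all variables have positive real part, and consider the form ${\rm Re}\,Y_1^\dagger Y_2$ on vectors $Y=(Y_1,Y_2)$. The first matrix preserves this form. The product of the other two strictly increases it for $Y\ne0$. Hence $SY=-Y$ is impossible, and $F\ne0$.

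This zero-free property survives the operation $1+t\,\partial_u\partial_v$, with $t\ge0$, on any pair of variables. To see this, fix the other variables and write

$$
F=F_0+F_1u+F_2v+F_3uv .
$$

If $F_3=0$, nothing changes. Otherwise the root in $u$ tends to $-F_2/F_3$ as $v\to+\infty$, so ${\rm Re}(F_2/F_3)\ge0$. Therefore

$$
(1+t\,\partial_u\partial_v)F(u,v)=F\Big(u,\;v+\frac{t}{u+F_2/F_3}\Big)\ne0 .
$$

Apply this operation with $t=\tau g_{ij}/\ell^3$ for every site, time slice, and pair $(i,j)$. Then set all variables equal to $i\tau x$. Each slice becomes $1-\tau K+i\tau x(B+B^\dagger)+O(\tau^2)$, so $F\to Z(x)$ locally uniformly as $L\to\infty$. By Hurwitz's theorem, $Z$ has no zeros with ${\rm Im}\,x<0$. As $Z$ is even, all its zeros are real.

Now take $x$ real, and let $u,v$ denote increments of two variables in the first slice. The full polynomial is even and has real coefficients. Hence $F_0,F_3$ are real and $F_1,F_2$ are imaginary. Unless $F_2=F_3=0$, the root in $v$ at $u>0$ has

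$$
{\rm Re}\,v=-\frac{u\,(F_0F_3-F_1F_2)}{|F_2+F_3u|^2}.
$$

This cannot be positive, again by Hurwitz's theorem. In either case $F_3/F_0\ge F_1F_2/F_0^2$, which becomes Eq. (8) as $L\to\infty$.

**(ii) Comparison with the ladder sum.** The function $Z$ is even, entire, and of exponential type. Its positive zeros $z_1\le z_2\le\dots$ therefore give

$$
P(x)\equiv\frac TV\ln Z(x)=P+\frac TV\sum_\nu\ln\Big(1-\frac{x^2}{z_\nu^2}\Big)\le P-\chi x^2, \tag{9}
$$

with $\chi=(T/V)\sum_\nu z_\nu^{-2}$. This holds both for imaginary $x$ and for real $|x|<z_1$.

On the real interval, $P(x)$ is strictly concave and tends to $-\infty$ at both ends. The Legendre transform

$$
\Phi(M)=\max_{|x|<z_1}\,[P(x)+2Mx]\le P+\frac{M^2}{\chi} \tag{10}
$$

thus has a unique, nondegenerate maximizer for every real $M$, however small $z_1$ is. At the maximizer, $\langle b\rangle_x=\langle b^\dagger\rangle_x=iM$. Here we used translation invariance and the symmetry of the exponent under transposition.

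Add $-\lambda\int_{\mathbf r}b^\dagger b$ to $K$, with $\lambda\ge0$. The zeros stay real and move continuously, and the maximizer moves smoothly. By stationarity and Eq. (8),

$$
\frac{d\Phi(M)}{d\lambda}=\langle b^\dagger b\rangle_x\ge-M^2 . \tag{11}
$$

At imaginary order parameter, attraction thus lowers $\Phi$ by no more than it does in mean-field theory. Following such a transform through operations that preserve a zero-free region is in the spirit of Gurvits's capacity method [18].

We switch on the interaction in two stages. First we give each isolated band the coupling $g_{ii}-g_{12}$ and apply Eq. (11) to its own transform $\Phi_i$. For these decoupled bands and $M>0$, concavity gives $\Phi(M)=\sum_i\Phi_i(M_i)$. Here $M_i=-P_i'(x)/2\ge0$ is evaluated at the maximizer, and $M_1+M_2=M$. We then apply Eq. (11) to the whole system, up to $\lambda=g_{12}$. The result is

$$
\Phi(M)\ge\sum_i\Phi_i^0(M_i)-\sum_{ij}g_{ij}M_iM_j , \tag{12}
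$$

where the superscript 0 refers to free bands.

For a free band and $x^2\le 2x_0^2/3$,

$$
P_i^0(x)-P_i^0(0)=T\sum_\omega\int_{\mathbf k}\ln\Big(1-\frac{x^2}{\omega^2+\xi_{\mathbf ki}^2}\Big)\ge-\Pi_ix^2-Qx^4,
$$

because $\ln(1-t)\ge-t-t^2$ for $t\le2/3$.

Choose $M=\Lambda y$, and bound $\Phi_i^0$ from below with the trial value $x_i=M_i/\Pi_i$. As $\ell\to0$, we have $\Pi_i/\Lambda\to1$ and $\Lambda^2(\Pi^{-1}-g)=\Lambda^2\Pi^{-1}\Theta g\to\Theta$. In the limit, $x_i\ge0$ and $x_1+x_2=y$. Equations (10) and (12) then give

$$
P+\frac{y^2}{\Gamma}\ge P_0+\sum_{ij}\Theta_{ij}x_ix_j-Qy^4\ge P_0+\frac{y^2}{\Gamma_L}-Qy^4 .
$$

This is one half of Eq. (5).

For the other half, take a real source $J=ix$. Apply the Gibbs variational principle with a thermal BCS trial state of real gaps $\Delta_i$. In that state, let $\langle b_i\rangle=M_i$ and $M=M_1+M_2$. Then $M_i/\Lambda\to\Delta_i$, and Wick's theorem gives $\langle b_i^\dagger b_j\rangle\ge M_iM_j$. With Eq. (9),

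$$
P+\chi J^2\ge P_0+\sum_i(\Pi_i\Delta_i^2-Q\Delta_i^4-2\Delta_iM_i)+\sum_{ij}g_{ij}M_iM_j+2JM .
$$

Set $J=M/\chi$ and complete the square in $M_i$. This yields

$$
M^2/\chi\le\delta P+\Delta\cdot\Theta\Delta+Q\sum_i\Delta_i^4 .
$$

Choose $\Delta_i=y\sum_j(\Theta^{-1})_{ij}/\Gamma_L$. These gaps sum to $y$, and they are nonnegative because $\Theta_{12}\le0$. We obtain $y^2/\Gamma\le\delta P+y^2/\Gamma_L+Qy^4$, which completes the proof of Eq. (5).

We will use Eq. (5) below the two-body threshold. Write $\mu=-\kappa^2-\delta$ with $\delta>0$. Since $T\sum_\omega(\omega^2+\xi^2)^{-1}\le1/2\xi$, Eqs. (3) and (4) imply

$$
8\pi\Theta\ge{\rm diag}\Big(\sqrt{\kappa_i^2+\delta}-\kappa_i\Big),\qquad Q\le\frac1{64\pi|\mu|^{3/2}} . \tag{13}
$$

If $E_g\le|\mu|$, this gives $1/\Gamma_L\ge\delta/(32\pi\sqrt{2|\mu|})$. Taking $y^2=\delta|\mu|/2$ in Eq. (5), we find that the gas is normal whenever

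$$
P\le\frac{\delta^2\sqrt{|\mu|}}{500}. \tag{14}
$$

**(iii) Upper bound on the pressure.** For any positive function $w(\mathbf k)$, put $I[w]=\int_{\mathbf k}1/2w$. In each band,

$$
\int_{\mathbf r}b_i^\dagger b_i\le I[w]\sum_{\mathbf k\sigma}w(\mathbf k)\,c^\dagger_{\mathbf k\sigma i}c_{\mathbf k\sigma i}. \tag{15}
$$

For $w=\epsilon+{\rm const}$ this is the stability bound of Ref. [14]. We need a general weight, and obtain it by interpolation.

Given a state $\Psi$, consider the vector $G(z)=\psi_{i\downarrow}[w^{-z}]\,\psi_{i\uparrow}[w^{z}]\Psi$. It is analytic and bounded in the strip $|{\rm Re}\,z|\le1/2$. On ${\rm Re}\,z=1/2$, the first field has squared norm $2I[w]$. Hence $\int_{\mathbf r}\|G\|^2\le2I[w]W_\uparrow$, where $W_\sigma=\sum_{\mathbf k}w\langle c_{\mathbf k\sigma i}^\dagger c_{\mathbf k\sigma i}\rangle_\Psi$. On ${\rm Re}\,z=-1/2$, anticommuting the fields gives the same bound with $W_\downarrow$. The three-lines theorem gives $\int_{\mathbf r}\|G(0)\|^2\le2I[w]\sqrt{W_\uparrow W_\downarrow}$, which implies Eq. (15).

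Now choose

$$
w_i=\epsilon+\rho_i^2-2T\ln(1+\epsilon/\rho_i^2),\qquad \rho_i^2=\kappa_i^2+6T .
$$

The logarithmic term is at most $(\epsilon+\rho_i^2)/8$. Using $\int_0^\infty ds\,s^2\ln(1+s^2)/(1+s^2)^2=\frac\pi4(1+2\ln2)$, we find

$$
I[w_i]\le\Lambda-\frac{\rho_i}{8\pi}+\frac{(1+2\ln2)T}{7\pi\rho_i}<\Lambda-\frac{\kappa_i}{8\pi}.
$$

The last step uses $\rho_i-\kappa_i\ge3T/\rho_i$. By Eq. (4), $g\le{\rm diag}(1/I[w_i])$. Equation (15) therefore bounds $H$ below by a free Hamiltonian with energies $\epsilon+E_i-w_i$. Applying $\ln(1+t)\le t$ to its pressure gives

$$
P(\mu)\le T n_*\,e^{\beta(\mu+\kappa^2)},\qquad n_*=\frac{e^6}{2\pi}(\kappa^2+E_g+6T)^{3/2}. \tag{16}
$$

Convexity gives $P(\mu)\le P(\mu')+n(\mu-\mu')$ for any $\mu'$. Choosing $\mu'$ so that the right side of Eq. (16) equals $nT$, we obtain

$$
P\le nT\left[1-\beta\delta+\ln(n_*/n)\right]. \tag{17}
$$

The binding energy enters only through a logarithm. The threshold in Eq. (14) instead grows linearly with $\kappa$.

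**(iv) Lower bound on the density of dimers.** Let $\eta=\sqrt T/\kappa$ be small, with $E_g\le\kappa^2$ and $0<\delta\le T$. We show that the density at $\mu=-\kappa^2-\delta$ satisfies

$$
n\ge n_B(T)\left[1-C\sqrt{\beta\delta+\eta}\,\right]. \tag{18}
$$

We may assume $n\le n_B(T)$, since otherwise there is nothing to prove.

We first bound the contact $\mathcal C=\sum_{ij}(g^2)_{ij}\langle b_i^\dagger b_j\rangle$. Compare with the system having $\alpha'=\alpha+\kappa\mathbb 1$ and $\mu'=-6\kappa^2$. It has $g'\ge g+\kappa g^2/8\pi$ and $\kappa'^2\le5\kappa^2$. Equation (16) gives $P'\le CT^{5/2}$. The variational principle gives $P'\ge P+\kappa\,\mathcal C/8\pi-5\kappa^2n$. Hence

$$
\mathcal C\le C\kappa T^{3/2}. \tag{19}
$$

Let $s$ be a real null vector of ${\rm diag}(\kappa_i)-\alpha$. The two-band dimer has components $\varphi_i=s_i/[2(\epsilon+\kappa_i^2)]$, normalized by $\sum_i\|\varphi_i\|^2=\sum_is_i^2/(32\pi\kappa_i)=1$. Thus $|s|\le C\kappa^{1/2}$ and $|\varphi_i|\le C\kappa^{-3/2}$. By Eq. (3), the integrals $f_i=\int_{\mathbf k}\varphi_i$ satisfy $f=g^{-1}s$.

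Define

$$
A_{\mathbf q}[h]=V^{-1/2}\sum_i\int_{\mathbf r}e^{-i\mathbf q\cdot\mathbf r}\,\psi_{i\downarrow}[h_i]\,\psi_{i\uparrow}.
$$

With $\varphi^{\mathbf q}(\mathbf k)=\varphi(\mathbf k-\mathbf q/2)$, the operator $A=A_{\mathbf q}[\varphi^{\mathbf q}]$ removes a dimer of momentum $\mathbf q$. Put $N_{\mathbf q}=\langle A^\dagger A\rangle$, $\gamma=\langle[A,A^\dagger]\rangle$, and $\mathcal E=\langle[A,[K,A^\dagger]]\rangle$. For $\gamma>0$, the energy-entropy inequality [19] states that

$$
N_{\mathbf q}\ge\frac{\gamma}{e^{\beta\mathcal E/\gamma}-1}. \tag{20}
$$

This is Jensen's inequality for $(t-1)\ln t$, applied to the Boltzmann factor $t$ in the spectral representation of $\langle AA^\dagger\rangle$.

Let $\nu_i(\mathbf k)$ be the sum of the mean occupations of $(\mathbf k,\downarrow,i)$ and $(\mathbf q-\mathbf k,\uparrow,i)$. Then $\gamma=1-\sum_i\int_{\mathbf k}(\varphi_i^{\mathbf q})^2\nu_i$, so $1-C\eta^3\le\gamma\le1$.

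Since $\epsilon_{\mathbf k+\mathbf q/2}+\epsilon_{\mathbf k-\mathbf q/2}\le2\epsilon_{\mathbf k}+q^2/2$, the contribution of $K_0$ to $\mathcal E$ is

$$
\sum_i\int_{\mathbf k}(\xi_{\mathbf ki}+\xi_{\mathbf q-\mathbf k,i})(\varphi_i^{\mathbf q})^2(1-\nu_i)\le s\cdot f+2\delta+\frac{q^2}2 .
$$

With $D_j=[b_j,A^\dagger]$, the interaction contributes

$$
-\sum_{ij}g_{ij}\int_{\mathbf r}\big\langle D_i^\dagger D_j+b_i^\dagger[A,D_j]\big\rangle . \tag{21}
$$

The anticommutation relations give

$$
\langle D_j\rangle=V^{-1/2}e^{i\mathbf q\cdot\mathbf r}(f_j-R_j),\qquad R_j=\int_{\mathbf k}\varphi_j^{\mathbf q}\nu_j,
$$

$$
[A,D_j]=-V^{-1}\left(\psi_{j\downarrow}[(\varphi_j^{\mathbf q})^2]\,\psi_{j\uparrow}+\psi_{j\downarrow}\,\psi_{j\uparrow}[(\varphi_j^{\mathbf q})^2]\right).
$$

As $g$ is positive definite, the first term of Eq. (21) is at most

$$
-(f-R)\cdot g(f-R)\le-s\cdot f+2s\cdot R\le-s\cdot f+Cn/\kappa .
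$$

For the second term we use the Cauchy-Schwarz inequality and $\|\varphi_j^2\|\le C\kappa^{-3/2}$. These bound it by $C\sqrt{\mathcal C\,n/\kappa^3}$. The cutoff-dependent terms $s\cdot f$ cancel, and Eq. (19) leaves

$$
\mathcal E\le q^2/2+2\delta+C\eta T. \tag{22}
$$

It remains to show that the $N_{\mathbf q}$ do not overcount particles. Parseval's identity and the norm of the smeared field give, for $h$ independent of $\mathbf q$,

$$
\int_{\mathbf q}\big\langle A_{\mathbf q}[h]^\dagger A_{\mathbf q}[h]\big\rangle\le\frac n2\sum_i\|h_i\|^2 .
$$

For complex shifts with $|\mathbf z|\le c\kappa$ we have $|\epsilon_{\mathbf k+\mathbf z}-\epsilon_{\mathbf k}|\le C(|\mathbf z|\sqrt{\epsilon_{\mathbf k}}+|\mathbf z|^2)$. Hence $|\varphi_i(\mathbf k+\mathbf z)|\le2|\varphi_i(\mathbf k)|$. By Cauchy's estimate, the Taylor coefficients of $\varphi^{\mathbf q}$ of order $j\ge1$ in $\mathbf q$ have norm at most $(C/\kappa)^j$. Summing the series with the triangle inequality, for $q_0=\kappa\sqrt\eta$, gives

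$$
\int_{|\mathbf q|<q_0}N_{\mathbf q}\le(1+C\sqrt\eta)\,\frac n2 . \tag{23}
$$

Insert Eqs. (20) and (22) on the left. Since $\beta q_0^2=1/\eta$, the omitted tail of the Bose integral is exponentially small. The bound ${\rm Li}_{3/2}(e^{-t})\ge\zeta(3/2)-C\sqrt t$ then yields Eq. (18).

**(v) Bounds on $T_c$.** Now fix $n$. The density increases with $\mu$, so a lower bound on the density is an upper bound on $\mu$.

Suppose first that $T\ge T_B$ and $\eta\le\eta_0$, where $\eta_0$ is a small universal constant. Then $n\le n_B(T)$ and $E_g\le5T\le\kappa^2$. For $\delta>0$, Eq. (17) gives $P\le CT^{5/2}\ln(1/\eta)$. Condition (14) therefore holds whenever

$$
\delta\ge\delta_*=C_1T\sqrt{\eta\ln(1/\eta)},
$$

with $C_1$ large enough. By Eq. (18) evaluated at $\delta_*$, we have $\delta>\delta_*$ if

$$
n<n_B(T)\left\{1-C_2\,[\eta\ln(1/\eta)]^{1/4}\right\}. \tag{24}
$$

Fix $\eta_0$ so that $\delta_*\le T$ and the brace exceeds $1/2$. Then the gas is normal whenever $T\ge2T_B$ and $\eta\le\eta_0$.

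Suppose next that $T\ge T_F$ and $\eta>\eta_0$, which includes $\kappa=0$. Then $\kappa^2\le CT$ and $n_*\le CT^{3/2}$. At $\delta=T$ we have $P\ge P_0\ge cT^{5/2}$, so Eq. (17) forces the density there to be at least $cT^{3/2}$. If $n/T^{3/2}$ is below a universal constant, it follows that $\delta>T$. Equation (17) then also gives $P<T^{5/2}/500$, so Eq. (14) holds. The two cases together prove Eq. (6).

In the remaining window $T_B\le T\le CT_F$, the parameter $\eta$ is of order $k_F/\kappa$, and $n/n_B(T)=(T_B/T)^{3/2}$. Equation (24) therefore proves Eq. (7) for large $\kappa/k_F$. For bounded $\kappa/k_F\ge2$, it follows from Eq. (6) by enlarging $C$.

The constant is easily made explicit for $\kappa=0$. Take $T\ge7T_F$ and use units $T=1$. Then $n<0.00183$, $E_g\le1/7$, and $n_*<980$. For $\delta\ge1$, Eq. (17) gives $P<0.025$ at all such densities. At $\delta=1$, the first two terms of the alternating fugacity series give $P_0>0.028$. Hence $\delta>1$, and Eq. (13) gives $1/\Gamma_L>0.0159$. Also $Q\le(\sqrt2/32\pi)\sum_\omega|\omega|^{-5/2}<0.0018$. Equation (5) with $y^2=4$ now gives $1/\Gamma>0.002$, so $T_c\le7T_F$.

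We finally compare with the NSR results. For the bands of Ref. [5], $T_B=0.943\,T_{F,2}$, where $T_{F,2}$ is the Fermi temperature of the shallow band. Equation (7) shows that the diagrams omitted there cannot lift the strong-coupling limit of $T_c$ above this value. This is true whether the dimers are bound by the intraband attraction or by pair exchange. In the same regime, for $0<\delta\le T$ and $n\le n_B(T)$, Eqs. (5), (13), and (17) give

$$
\left|\Gamma_L/\Gamma-1\right|\le C\,(T/\delta)\sqrt{\eta\ln(1/\eta)} .
$$

The static ladder vertex thus becomes exact as $\eta\to0$ at any fixed distance $\delta/T$ below threshold.

Every step also applies when the band index takes a single value. The shallow band alone therefore cannot exceed $0.218\,T_{F,2}$ in its strong-coupling limit. The ratio of the two ceilings is $9^{2/3}\simeq4.3$, the enhancement factor found in Ref. [5]. Moreover, the mean-field pairing temperature $T^*$ diverges with $\kappa$ [2], so Eq. (6) forces $(T^*-T_c)/T^*\to1$. The relative width of the preformed-pair region, which Ref. [5] found to shrink near unitarity, must approach its maximum at strong coupling.

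The constants above are not optimized, and the true correction to $T_B$ is expected to be linear in $k_F/\kappa$ [20]. The leading term of Eq. (7) is optimal if dilute dimers condense at the ideal-gas temperature, as is generally accepted. A proof of that matching lower bound remains open.

**References**

[1] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[2] C. A. R. Sá de Melo, M. Randeria, and J. R. Engelbrecht, Phys. Rev. Lett. **71**, 3202 (1993).

[3] G. C. Strinati, P. Pieri, G. Röpke, P. Schuck, and M. Urban, Phys. Rep. **738**, 1 (2018).

[4] S. Kasahara *et al.*, Proc. Natl. Acad. Sci. USA **111**, 16309 (2014).

[5] H. Tajima, Y. Yerin, A. Perali, and P. Pieri, Phys. Rev. B **99**, 180503(R) (2019); arXiv:1901.11444.

[6] H. Suhl, B. T. Matthias, and L. R. Walker, Phys. Rev. Lett. **3**, 552 (1959).

[7] M. Iskin and C. A. R. Sá de Melo, Phys. Rev. B **74**, 144517 (2006).

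[8] H. Tajima, A. Perali, and P. Pieri, Condens. Matter **5**, 10 (2020); arXiv:1912.02795.

[9] L. Salasnich, A. A. Shanenko, A. Vagov, J. Albino Aguiar, and A. Perali, Phys. Rev. B **100**, 064510 (2019).

[10] T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X **9**, 031049 (2019); arXiv:1811.12428.

[11] J. S. Hofmann, D. Chowdhury, S. A. Kivelson, and E. Berg, npj Quantum Mater. **7**, 83 (2022); arXiv:2105.09322.

[12] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[13] P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.

[14] Y. Goto, arXiv:2612.22150.

[15] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.

[16] P. Brändén, Adv. Math. **216**, 302 (2007).

[17] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[18] L. Gurvits, Electron. J. Combin. **15**, R66 (2008).

[19] G. Roepstorff, Commun. Math. Phys. **53**, 143 (1977); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).

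[20] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).
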